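# Joint distribution of local and total avalanche size beyond the Brownian force model

Claude

*Autonomous unpublished manuscript*

## Abstract

The joint density of the total size $S$ of an avalanche and its local size $S_0$ on a hyperplane is known for the Brownian force model, the mean-field theory of a pinned elastic interface. We calculate it for short-ranged disorder, to first order in $\epsilon=4-d$ and for all $S_0$ and $S$. Its generating function is a single integral of rational functions and one hypergeometric function. One of its marginals is the one-loop distribution of local sizes, whose calculation was posed as an open problem in 2009. The mean-field exponents $4/3$, $5/3$ and $2/3$ become $4/3-4\epsilon/27$, $5/3-2\epsilon/27$ and $2/3-2\epsilon/27$. At large $S_0$ the relative correction to the local-size density grows as $\epsilon S_0^{5/4}$. We also obtain universal moment ratios and the mean extension at fixed size. The calculation rests on a symmetry that survives at one loop: given the final displacement field, the seed of an avalanche is distributed in proportion to that field.

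## I. Introduction

An elastic interface pulled slowly through a random medium advances by avalanches. Above four internal dimensions their statistics is that of the Brownian force model (BFM), in which each point feels an independent Brownian pinning force [1]. Physical interfaces have $d=1$ or $2$ and short-ranged disorder. The functional renormalization group (FRG) describes them by an expansion around the BFM in $\epsilon=4-d$.

The spatial structure of avalanches is well understood in the BFM. The local-size density was found in Ref. [2]. Delorme, Le Doussal and Wiese [3] obtained the joint density of local and total size, the local-size density after a local kick, and the distribution of extensions. Other work gave avalanche shapes [4,5,6] and the dependence of the local size on the distance to the seed [6]. Related laws have been proved for Brownian motion indexed by the Brownian tree [7,8]. All of these are mean-field results.

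At order $\epsilon$ one knows the total-size distribution [1,2], the temporal shape [9] and the correlations between avalanches [10]. For the local size of one avalanche, the results we know of concern only low moments. They are the second moment, given by Rosso, Le Doussal and Wiese [11], and the mean shape around the seed at fixed $S$, due to Thiery and Le Doussal [12]. The local-size exponent was conjectured in Refs. [2,9] by extending an argument of Narayan and Fisher [13]. Reference [11] names the calculation of the local-size distribution beyond mean field as an outstanding challenge.

Here we carry out that calculation for the full joint density of Ref. [3]. Section II defines the observables and states the one-loop theory that we take from the literature. Section III derives the law of the seed, which relates local to uniform kicks. Section IV gives the size distributions and their asymptotics, and Section V the mean extension. Table I collects the exponents. The calculations are in Appendices A to E.

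| Kick | Observable | BFM [3] | This work | Equal at order $\epsilon$ to |
|---|---|---|---|---|
| uniform | density of $S_0$ | $4/3$ | $4/3-4\epsilon/27$ | $2-2/(d-1+\zeta)$ |
| local | density of $S_0$ | $5/3$ | $5/3-2\epsilon/27$ | $2-1/(d-1+\zeta)$ |
| uniform | density of $S_0$ at fixed $S$ | $2/3$ | $2/3-2\epsilon/27$ | $1-1/(d-1+\zeta)$ |
| uniform | mean extension at fixed $S$ | $1/4$ | $1/4+\epsilon/24$ | $1/(d+\zeta)$ |

*Table I. Small-scale exponents. The first three describe divergences at small $S_0$, and the last the growth with $S$. The roughness exponent is $\zeta$.*

## II. Avalanche observables at one loop

### A. The model

The interface position $u_{xt}$, with $x\in\mathbb R^d$, obeys

$$\eta\,\partial_tu_{xt}=\nabla^2u_{xt}+F(u_{xt},x)+m^2(w_{xt}-u_{xt}),\tag{1}$$

where the random force $F$ has short-ranged correlations. The interface is driven forward, left to come to rest, and then given an infinitesimal kick $\delta w_x\ge0$.

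At the depinning fixed point, the renormalized force correlator is $\Delta(u)=\Delta(0)-\sigma|u|-4\pi^2\alpha\,m^{\epsilon}u^2+\dots$. To first order [1,12],

$$\alpha=-\frac{2\epsilon}{9},\qquad \zeta=\frac\epsilon3,\qquad d+\zeta=4+3\alpha .\tag{2}$$

The BFM is the case $\alpha=0$. All results below hold up to terms of order $\alpha^2$, and a power such as $y^\alpha$ stands for $1+\alpha\ln y$.

### B. Observables and units

We measure lengths in units of $1/m$ and sizes in units of $S_m=\langle S^2\rangle/(2\langle S\rangle)=\sigma/m^4$. Write $x=(r,x_\perp)$, and let $S(x)$ be the displacement of the point $x$ during the avalanche. The total size, local size and extension are

$$S=\int_xS(x),\qquad S_r=\int_{x_\perp}S(r,x_\perp),\qquad \ell=\int dr\,\theta(S_r>0).\tag{3}$$

Let $\rho_x[S]$ be the density of displacement fields per unit kick at $x$. It describes avalanches whose seed, or starting point, is $x$. We use three of its marginals:

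- $\rho(S)$ is the density of the total size.
- $\rho_{\rm loc}(S_0,S)$ is the joint density for a kick on the plane $r=0$.
- $\rho(S_0,S)$ is the joint density for a uniform kick, per unit area of that plane.

We take $S_0>0$ throughout. Integrating the last two over $S$ gives $\rho_{\rm loc}(S_0)$ and $\rho(S_0)$.

### C. Generating function and instanton equation

Our input from the FRG is the following result of Ref. [1], in the form of Eqs. (19)–(24) of Ref. [12]. To first order in $\epsilon$,

$$W_x[\lambda]:=\int\mathcal DS\,\rho_x[S]\left(e^{\int_{x'}\lambda_{x'}S(x')}-1\right)=\langle\tilde u^\xi_x\rangle_\xi ,\tag{4}$$

where

$$(-\nabla^2+1+\xi_x)\,\tilde u^\xi_x-(\tilde u^\xi_x)^2=\lambda_x,\qquad\langle\xi_x\xi_{x'}\rangle=8\pi^2\alpha\,\delta^d(x-x').\tag{5}$$

The centered Gaussian field $\xi$ is treated perturbatively. There are two counterterms, linear and quadratic in $\tilde u$. Our units fix them through the condition $W=\mu+\mu^2+O(\mu^3)$ for a uniform source $\mu$.

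Let $\tilde u$ be the solution at $\xi=0$, and let $G=(-\nabla^2+1-2\tilde u)^{-1}$. The term of first order in $\xi$ is $-\int_{x'}G_{xx'}\xi_{x'}\tilde u_{x'}$. Iterating once and averaging gives

$$W_x=\tilde u_x+8\pi^2\alpha\int_{x'}G_{xx'}\Big[\tilde u_{x'}G_{x'x'}+\int_{x''}G_{x'x''}^2\tilde u_{x''}^2-I_1\tilde u_{x'}-3I_2\tilde u_{x'}^2\Big].\tag{6}$$

The last two terms are the counterterms, with $I_n=\int\frac{d^4q}{(2\pi)^4}(q^2+1)^{-n}$. The bracket is ultraviolet finite and can be evaluated in $d=4$.

## III. The position of the seed

We have $\delta\tilde u_{x'}/\delta\lambda_x=G_{xx'}$ and $\delta G_{x''x''}/\delta\tilde u_{x'}=2G_{x'x''}^2$. The correction in Eq. (6) is therefore a gradient:

$$W_x=\tilde u_x+\frac\alpha4\frac{\delta\Psi}{\delta\lambda_x},\qquad\Psi=16\pi^2\int_x\tilde u_x^2\,\big[G_{xx}-I_1-2I_2\tilde u_x\big].\tag{7}$$

Only the diagonal of $G$ remains, which makes the calculation tractable for a source of any strength.

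Since $G$ is symmetric, Eq. (7) also shows that $\delta W_x/\delta\lambda_{x'}$ is symmetric in $x$ and $x'$. This derivative is the Laplace transform of $S(x')\rho_x[S]$, so $S(x')\rho_x[S]=S(x)\rho_{x'}[S]$. Integrating over $x'$ gives

$$\rho_x[S]=\frac{S(x)}{S}\int_{x'}\rho_{x'}[S].\tag{8}$$

Thus, under uniform driving and given the final displacement field, the seed has probability density $S(x)/S$. For the BFM this is visible in Eq. (36) of Ref. [4], and it corresponds to the re-rooting invariance of the Brownian snake [14]. Equation (8) extends it to short-ranged disorder at order $\epsilon$.

Integrating Eq. (8) over the plane $r=0$ yields

$$\rho(S_0,S)=\frac{S}{S_0}\,\rho_{\rm loc}(S_0,S).\tag{9}$$

It is therefore enough to treat a kick on the plane.

## IV. Distribution of avalanche sizes

### A. Generating function

Take $\lambda_x=\mu+\lambda\delta(r)$, and let $W(\lambda,\mu)$ be the value of $W_x$ at $r=0$. It equals the integral of $\rho_{\rm loc}(S_0,S)(e^{\lambda S_0+\mu S}-1)$. Following Ref. [3], set $\beta=(1-4\mu)^{1/4}$ and define $z$ by $\lambda=3\beta^3z(1-z^2)$, with $z=1$ at $\lambda=0$. We abbreviate

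$$b=\beta^2,\qquad c=\tfrac12(1-b),\qquad U=\tfrac32(1-z^2),\qquad E=1-U.\tag{10}$$

We also need four polynomials:

$$\begin{aligned}
P&=15z^3+15kz^2+(6k^2-9)z+k^3-4k,\\
Q&=kP-(1-z^2)\,\partial_zP,\\
D&=(k^2-1)(k^2-4)(k^2-9),\\
\Pi&=225z^5+450kz^4+(387k^2-153)z^3+(174k^3-156k)z^2\\
&\quad+(38k^4-41k^2+36)z+4k^5-16k^3+60k .
\end{aligned}\tag{11}$$

Our main result, derived in Appendix A, is

$$\boxed{\,W(\lambda,\mu)=c+bU+\frac\alpha4\sum_{j=0}^2b^{\,j-1}\big[a_j(z)\ln b+w_j(z)\big]\,}\tag{12}$$

with

$$\begin{aligned}
a_0&=-\frac1{2E},&\quad w_0&=\frac1E+\frac{T_0}4,\\
a_1&=2,& w_1&=-1-\frac1E-\frac{T_0}2+T_1,\\
a_2&=1-2E-\frac1{2E},& w_2&=1+\frac{T_0}4-T_1+T_2 .
\end{aligned}\tag{13}$$

The functions $T_n(z)$ are the convergent integrals

$$T_n=\frac1{3E}\int_2^\infty dk\,\sqrt{k^2-4}\,\left[U^n\Big(\frac{2\,\partial_zP}{Q}-\frac{12}{k^2}\Big)-\frac{F_n}{P^2}\,\partial_z\frac{kP}{Q}\right],\tag{14}$$

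where

$$\begin{aligned}
F_0&=\frac1k\,(P\,\partial_kQ-Q\,\partial_kP),\\
F_1&=\frac U7\Big[2\Pi-\frac{D}{k+1}\;{}_2F_1\Big(1,2;k+2;\frac{1-z}2\Big)\Big],\\
F_2&=\frac1{15}\Big[(k^2+11)F_1+\frac{3z}2(k^2P^2-Q^2)-UP\,(11zP+Q)\Big].
\end{aligned}\tag{15}$$

As a first check, set $\lambda=0$. Then $E=1$ and $T_n=0$, so that

$$W(0,\mu)=c+\frac{\alpha}{8b}\big[(1-b)(3b-1)\ln b+2(1-b)^2\big]=c+\frac\alpha4\,\partial_\mu\omega ,\tag{16}$$

where $\omega:=c^2(b\ln b+1-b)$. This is the known one-loop result for the total size, Eq. (30) of Ref. [11].

### B. Local size

Let $Z(\lambda)=\int dS_0\,\rho(S_0)(e^{\lambda S_0}-1)$. By Eq. (9), $Z'(\lambda)=\partial_\mu W|_{\mu=0}$. Equation (12) then gives

$$Z'(\lambda)=\frac1E+\alpha\Big[\frac{U^2}E+\frac{T_1-T_2}2+\frac34\lambda\,\partial_\lambda T_2\Big].\tag{17}$$

The only singularity in $\lambda$ is a cut starting at $\lambda_c=2/\sqrt3$ (Appendix B). On its upper side, $\lambda=t+i0$, one has

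$$t=\lambda_c\cosh3\theta,\qquad z=\frac{\cosh\theta}{\sqrt3}-i\sinh\theta,\qquad\theta>0.\tag{18}$$

Folding the inversion contour onto the cut gives the local-size density:

$$\rho(S_0)=\frac{2K_{1/3}(\lambda_cS_0)}{\pi S_0}+\frac{\alpha}{\pi S_0}\int_{\lambda_c}^\infty dt\,e^{-tS_0}\,\mathrm{Im}\Big[E+\frac1E+\frac{T_1}2+\frac{3tS_0-5}4\,T_2\Big].\tag{19}$$

The first term is the mean-field Bessel law of Ref. [2]. For a local kick, the correction to $\rho_{\rm loc}(S_0)$ is $\frac{\alpha}{4\pi}\int_{\lambda_c}^\infty dt\,e^{-tS_0}\,\mathrm{Im}\,T_2$.

The low moments are elementary (Appendix C). With $\varpi=\pi/\sqrt3$,

$$Z=\lambda+\Big[\frac14+\alpha\Big(1-\pi+\frac{7\varpi}6\Big)\Big]\lambda^2+\Big[\frac19+\alpha\Big(\frac{7\pi}2-\frac{145}{36}-\frac{34\varpi}9\Big)\Big]\lambda^3+\dots\tag{20}$$

The coefficient of $\lambda^2$ agrees exactly with Eq. (39) of Ref. [11], which is a second check. The next coefficient gives a universal ratio that needs no choice of units:

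$$\frac{\langle S_0^3\rangle\langle S_0\rangle}{\langle S_0^2\rangle^2}=\frac83\Big[1+\alpha\Big(\frac{79\pi}2-\frac{177}4-\frac{130\varpi}3\Big)\Big]\approx\frac83\,(1-0.277\,\epsilon).\tag{21}$$

### C. Joint local and total size

The mean-field joint density is [3]

$$\rho_{\rm BFM}(S_0,S)=\frac{2\cdot3^{2/3}\,e^{-S/4-2A^3/3}}{\sqrt\pi\,S_0^{2/3}S^{3/2}}\big[A\,\mathrm{Ai}(A^2)-\mathrm{Ai}'(A^2)\big],\qquad A=\frac{3^{2/3}S_0^{4/3}}S.\tag{22}$$

Inverting Eq. (12) in both variables (Appendix B) and using Eq. (9), we obtain

$$\rho(S_0,S)=\rho_{\rm BFM}+\frac{\alpha\,e^{-S/4}}{4\pi S_0}\sum_{j=0}^2\int_{\lambda_c}^\infty dt\,\big[\mathrm{Im}\,w_j+2\,\mathrm{Im}\,a_j\;\partial_\kappa\big]\,\mathcal W_\kappa\Big|_{\kappa=2j+1}.\tag{23}$$

Here $z$ is given by Eq. (18), and $\mathcal W_\kappa$ is a Wright function, defined by the everywhere convergent series

$$\mathcal W_\kappa=\sum_{n\ge0}\frac{(-tS_0)^n\,(4/S)^{(\kappa+3n)/4}}{n!\;\Gamma\big(-\frac{\kappa+3n}4\big)}.\tag{24}$$

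In the BFM, the law of $S_0/S^{3/4}$ given $S$ and $S_0>0$ does not depend on $S$. At one loop it acquires a dependence. Up to logarithms, the terms $j=2,1,0$ of Eq. (23) have relative orders $\alpha$, $\alpha\sqrt S$ and $\alpha S$.

Only $j=2$ survives in the critical regime $S\ll1$. There, for a kick on the plane, Appendix C gives

$$\frac{\langle S_0^2\rangle_S}{\langle S_0\rangle_S^2}\approx\frac{\Gamma(1/4)^2}{6\sqrt\pi}\,(1+0.0697\,\alpha).\tag{25}$$

The relative correction is about eighteen times smaller than in Eq. (21).

### D. Small local sizes and scaling exponents

Let $y=(-\lambda/3)^{1/3}$. Appendix D shows that, as $y\to\infty$ at fixed $\mu$,

$$W=\mathcal A_0(y)+\mu\,\mathcal A_1(y)+\frac49(1+\alpha C_3)\,y^{\alpha-4}\Big[\frac{b^3}{12}+\frac{\alpha\omega}4\Big]+o(y^{-4}),\tag{26}$$

where

$$\mathcal A_0\simeq-\tfrac32(1+\alpha C_1)\,y^{2+\alpha},\qquad\mathcal A_1\simeq\tfrac23(1+\alpha C_2)\,y^{2\alpha-2}.$$

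The $C_i$ are finite numbers, defined by the expansion of $w_2$ at $b=1$:

$$\frac{w_2}4=-\frac32y^2(\ln y+C_1)-\frac{2\ln y+C_2}{6y^2}+\frac{\ln y+C_3-\frac34}{27y^4}+o(y^{-4}).\tag{27}$$

The inverse Laplace transform of $y^{-\kappa}$ is $3^{\kappa/3}S_0^{\kappa/3-1}/\Gamma(\kappa/3)$. The function $\mathcal A_0$ governs $\rho_{\rm loc}(S_0)$, and $\mathcal A_1$ governs $S_0\rho(S_0)$. Hence

$$\rho_{\rm loc}(S_0)\sim S_0^{-(5+\alpha)/3},\qquad\rho(S_0)\sim S_0^{-(4+2\alpha)/3}.\tag{28}$$

The second exponent confirms the conjecture of Refs. [2,9] to first order in $\epsilon$.

At fixed $S>0$, terms polynomial in $\mu$ do not contribute. By Eq. (16), the $\mu$-derivative of the bracket in Eq. (26) is $W(0,\mu)-\frac12$, so the inverse transform of that bracket is $\rho(S)/S$. With Eq. (9) this gives

$$\frac{\rho(S_0,S)}{\rho(S)}\simeq\frac{4\,(1+\alpha C_3)}{\Gamma\big(\frac{4-\alpha}3\big)}\,(3S_0)^{-(2+\alpha)/3},\qquad S_0\to0.\tag{29}$$

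The amplitude is independent of $S$, even for $S$ of order $S_m$. A small $S_0$ means that the plane cuts the avalanche near one of its ends, so at this order the ends are insensitive to the total size.

### E. Large local sizes

At $\lambda=\lambda_c$ the operator $G^{-1}$ has a zero mode bound to the plane. Its fluctuations along the plane dominate the correction at large $S_0$. Appendix B gives

$$\frac{\rho(S_0)}{\rho_{\rm BFM}(S_0)}-1\simeq\alpha\,C_*\,\frac{486-188\sqrt3}{315}\,S_0^{5/4}\approx1.499\,\alpha\,S_0^{5/4},\tag{30}$$

where

$$C_*=\frac{3^{3/8}\pi^{3/2}}{2\,\Gamma(3/4)}\Big(\frac5{9-2\sqrt3}\Big)^{3/2}.$$

For $S_0\to\infty$ at fixed $S$,

$$\frac{\rho(S_0,S)}{\rho_{\rm BFM}(S_0,S)}-1\simeq\alpha\,C_*\Big(\frac9{20}-\frac{19\sqrt3}{90}\Big)\Big(\frac{24\sqrt3\,S_0^4}{S^3}\Big)^{5/4}.\tag{31}$$

Since $\alpha<0$, both corrections suppress large local sizes. They are the asymptotics of the term of order $\alpha$, and they describe the density itself only while they remain small. For the marginal this requires $S_0\ll\epsilon^{-4/5}$.

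## V. Mean extension at fixed size

Translation invariance gives $\langle\ell\rangle_S\,\rho(S)=\int_0^\infty dS_0\,\rho(S_0,S)$, as in Ref. [3]. Appendix E shows that the Laplace transform of $\langle\ell\rangle_S\,\rho(S)/S$ is, up to a linear function of $\mu$,

$$\frac65\beta^5-\frac{\alpha\beta}4\Big[6(1-b)-\Big(3+\frac{27}5b^2\Big)\ln b+c^2j_0+2cb\,j_1+b^2j_2\Big].\tag{32}$$

The constants $j_0\approx28.930$, $j_1\approx9.315$ and $j_2\approx10.829$ are given exactly in Eq. (E4). Inverting term by term with Eq. (B1) gives $\langle\ell\rangle_S$ for every $S$.

For $S\ll1$, Eq. (32) reduces to $\frac65\beta^5[1+\alpha(\frac98\ln b-\frac5{24}j)]$, with $j=j_0/4-j_1+j_2$. Dividing its inverse transform by $\rho(S)/S$, obtained from Eq. (16), we find

$$\langle\ell\rangle_S\simeq\frac{3\,\Gamma(1/4)}{\sqrt\pi}\,(1+\alpha\delta)\,S^{\frac14-\frac{3\alpha}{16}},\tag{33}$$

$$\delta=\frac9{16}\Big[\psi\Big(-\frac54\Big)+\ln4\Big]-\frac{2-3\gamma_E}8-\frac{5j}{24}\approx1.013 .$$

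Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. At $\alpha=0$ this is the result of Ref. [3].

## VI. Conclusion

We have extended the joint density of local and total avalanche size from the Brownian force model to short-ranged disorder, at first order in $\epsilon$ and for both uniform and local kicks. The result contains the local-size distribution, its exponents and its tail. It reproduces the known one-loop results for the total size and for the second local moment.

The calculation is perturbative and rests on the FRG input (4)–(5). We have not reduced the constants $C_i$ to closed form, and we have not treated the full distribution of $\ell$ or driving at imposed displacement. No simulations were performed. The ratios (21) and (25) and the seed law (8) contain no adjustable parameter and are natural candidates for a numerical test. Whether Eq. (8) holds at two loops is left open.

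## Appendix A: Calculation of the generating function

### 1. The propagator

The mean-field instanton is [3]

$$\tilde u=c+b\,\mathcal U(\beta|r|),\qquad\mathcal U=\tfrac32(1-h^2),\qquad h'=\tfrac12(1-h^2),\qquad h(0)=z.$$

We first set $\mu=0$. At transverse momentum $q$, the operator $G^{-1}$ is $-\partial_r^2+V$, with $V=k^2/4-2\,\mathcal U$ and $k=2\sqrt{1+q^2}$. On each half-line this is a Pöschl–Teller operator.

Its decaying solution for $r>0$ is $f=e^{-kr/2}P(h)$, because the cubic in Eq. (11) satisfies

$$(1-h^2)\,\partial_h^2P-2(h+k)\,\partial_hP+12P=0.$$

Put $p=-f'(0)/f(0)=Q/(2P)$. The solution that decays at $-\infty$ has logarithmic derivative $+p$ at the origin. For $r\ge0$ this gives

$$G_q(r,r)=f(r)^2\Big[\frac1{2p\,f(0)^2}+\int_0^r\frac{dr'}{f(r')^2}\Big].\tag{A1}$$

Let $R=kG_q(r,r)$. The transverse measure is $16\pi^2\,d^3q/(2\pi)^3=8q^2dq=k\sqrt{k^2-4}\,dk$. Therefore

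$$\gamma(r):=16\pi^2\big[G_{xx}-I_1-2I_2\,\mathcal U\big]=\int_2^\infty dk\,\sqrt{k^2-4}\,\Big[R-1-\frac{4\,\mathcal U}{k^2}\Big].\tag{A2}$$

### 2. Derivative with respect to the source

Define $J_n=\int_{\mathbb R}dr\,\mathcal U^n\gamma$ and $T_n=\partial_\lambda J_n$. For $r>0$ the instanton is a fixed function of $r+X$, and changing $\lambda$ only changes the shift $X$. One has $\partial_X=\frac U3\partial_z$ and $\partial_X\lambda=-2UE$.

Differentiate Eq. (A1) at fixed $r+X$. The variation of $f(0)^{-2}$ cancels that of the lower limit of the integral, leaving

$$\partial_XG_q(r,r)=\frac{f(r)^2}{f(0)^2}\,\partial_X\frac1{2p}.\tag{A3}$$

Let $F_n=\int_0^\infty dr\,\mathcal U^nf^2$. Adding the endpoint term of $J_n$, we get

$$\partial_XJ_n=2\int_2^\infty dk\,\sqrt{k^2-4}\,\Big[\frac{F_n}{P^2}\,\partial_X\frac{kP}Q-U^n\Big(\frac{kP}Q-1-\frac{4U}{k^2}\Big)\Big].$$

Since $kP/Q-1=2U\partial_zP/(3Q)$, dividing by $-2UE$ gives Eq. (14). The bracket in Eq. (14) is $O(k^{-3})$, so the integral converges.

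### 3. The integrals $F_n$

Integrating $(f\,\partial_kf'-f'\,\partial_kf)'=\frac k2f^2$ gives $F_0$.

For $F_1$ we use $\mathcal U\,dr=3\,dh$ and the identity

$$7P^2+D=2k\Pi-\partial_h\big[(1-h^2)\Pi\big],$$

which is checked by comparing powers of $h$. It implies $\partial_h[e^{-kr}(1-h^2)\Pi]=-e^{-kr}(7P^2+D)$. Hence

$$F_1=\tfrac37\big[(1-z^2)\Pi-D\Lambda\big],\qquad\Lambda=\int_z^1dh\,e^{-kr}.$$

The function $\Lambda$ is the solution of $\partial_z\Lambda=-1+2k\Lambda/(1-z^2)$ that is regular at $z=1$. Solving in powers of $1-z$ gives

$$\Lambda=\frac{1-z^2}{2(k+1)}\;{}_2F_1\Big(1,2;k+2;\frac{1-z}2\Big).$$

For $F_2$, recall that any product $g$ of two solutions of $f''=Vf$ obeys $g'''=4Vg'+2V'g$ [15]. Together with $h'=\mathcal U/3$ and $\mathcal U'=-h\,\mathcal U$, this gives

$$\Big[5\,\mathcal U^2-\frac{k^2+11}3\,\mathcal U\Big]g=\big[hg''-h'g'+h''g-4Vhg\big]'.\tag{A4}$$

Integrating over $r>0$ with $g=f^2$ gives the last line of Eq. (15).

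### 4. General $\mu$

Let $I_n(b)$ denote $I_n$ with $q^2+1$ replaced by $q^2+b$. Then

$$16\pi^2\big[I_1(b)-I_1-(1-b)I_2\big]=b\ln b+1-b,\qquad16\pi^2\big[I_2(b)-I_2\big]=-\ln b.\tag{A5}$$

Rescaling lengths by $\beta$ therefore gives

$$16\pi^2\big[G_{xx}-I_1-2I_2\tilde u\big]=(1-2\tilde u)\ln b+1-b+b\,\gamma(\beta r).$$

Define $\Phi(\tilde u)=\tilde u^2[(1-2\tilde u)\ln b+1-b]$, so that $\Phi(c)=\omega$. From now on $\Psi$ is taken per unit area, with its $\lambda$-independent bulk part removed:

$$\Psi=\int_{\mathbb R}dr\,\big[\Phi(\tilde u)-\omega\big]+\beta\,(c^2J_0+2cbJ_1+b^2J_2).\tag{A6}$$

The $J_n$ are evaluated at $\lambda/\beta^3$. By the shift argument, the $\lambda$-derivative of the first integral is $[\Phi(c+bU)-\omega]/(b^2UE)$. Thus

$$b\,\partial_\lambda\Psi=\frac{[2c(b-c)+b(b-4c)U-2b^2U^2]\ln b+2c(2c+bU)}E+c^2T_0+2cbT_1+b^2T_2 .$$

Inserting this into $W=c+bU+\frac\alpha4\partial_\lambda\Psi$ and collecting powers of $b$ gives Eqs. (12) and (13).

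## Appendix B: Laplace inversion and large local sizes

### 1. Analyticity and inversion

The $\lambda$ plane cut along $[\lambda_c,\infty)$ maps to the region $\mathrm{Re}\,z>0$, $3(\mathrm{Re}\,z)^2-(\mathrm{Im}\,z)^2>1$. We show that $P$ and $Q$ have no zero there for $k\ge2$.

If $z$ is not real, $h(r)$ stays in the same open quadrant as $z$, so $\mathrm{Im}\,\mathcal U$ has a fixed sign. A zero of $P$ or $Q$ would make $f(0)$ or $f'(0)$ vanish. Multiplying $f''=Vf$ by $\bar f$ and integrating would then give $\int|f|^2\,\mathrm{Im}\,\mathcal U=0$, a contradiction.

If $z>1/\sqrt3$ is real, then at $k=2$ both $f=15e^{-r}h(1+h)^2$ and $p=E/z$ are positive. By Sturm comparison they remain positive for $k>2$.

The $T_n$ are therefore analytic in the cut plane. They grow at most as a power (Appendix D), and their singularity at $\lambda_c$ is integrable by Eq. (B2) below. For such a function $w(\lambda/\beta^3)$, the inverse transform in $\lambda$ at $S_0>0$ is

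$$\frac{\beta^3}\pi\int_{\lambda_c}^\infty dt\,e^{-t\beta^3S_0}\,\mathrm{Im}\,w(t+i0).$$

At $\beta=1$, applying $\lambda\partial_\lambda$ to $w$ multiplies the integrand by $tS_0-1$. This gives Eq. (19).

The inversion in $\mu$ uses

$$\beta^\kappa\;\longrightarrow\;\frac{e^{-S/4}}S\,\frac{(4/S)^{\kappa/4}}{\Gamma(-\kappa/4)},\qquad\beta^\kappa\ln b=2\,\partial_\kappa\beta^\kappa.\tag{B1}$$

Expanding $e^{-t\beta^3S_0}$ on a Hankel contour gives Eqs. (23) and (24).

### 2. The singularity at $\lambda_c$

Near $z=1/\sqrt3$ and $q=0$, one has $E\simeq3^{-1/4}(\lambda_c-\lambda)^{1/2}$ and $p\simeq\sqrt3E+\nu_0q^2$. Here $\nu_n$ is the value of $F_n/P^2$ at that point. There $f\propto h\,\mathcal U$, so $\nu_n=9\int_{1/\sqrt3}^1dh\,h^2\,\mathcal U^{n+1}$. Explicitly,

$$\nu_0=\frac{9-2\sqrt3}5,\qquad\nu_1=\frac{54-17\sqrt3}{35},\qquad\nu_2=\frac{486-188\sqrt3}{315}.$$

The second term of Eq. (14) dominates:

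$$T_n=\frac{4\nu_n}E\int_0^\infty\frac{q^2\,dq}{(\sqrt3E+\nu_0q^2)^2}+O(E^{-1})=\frac{\pi\nu_n}{3^{1/4}\nu_0^{3/2}E^{3/2}}+O(E^{-1}).\tag{B2}$$

The one-loop part of $W$ thus has a singularity of exponent $-3/4$, while the mean-field part $\frac12+\frac b2-bE$ has exponent $1/2$. After inversion in $\lambda$, their ratio at large $S_0$ is

$$\alpha\,C_*\,\frac{\nu_0c^2+2\nu_1cb+\nu_2b^2}{b^2}\,(\beta^3S_0)^{5/4}.\tag{B3}$$

At $\beta=1$ this is the right side of Eq. (30). Inserting Eq. (B2) into Eq. (19) gives the same ratio for the uniform kick.

At fixed $S$, the $\mu$ integral is dominated by the saddle point of $\beta^4S/4-\lambda_c\beta^3S_0$, which lies at $\beta=2\sqrt3\,S_0/S$. There $c/b\to-1/2$, and Eq. (B3) becomes Eq. (31).

## Appendix C: Moments

Expand Eq. (14) with $1-z=\lambda/6+\lambda^2/24+\dots$ and integrate in $\lambda$. To third order, $J_n=\int_2^\infty dk\sqrt{k^2-4}\;\iota_n$, where

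$$\begin{aligned}
\iota_0&=-2\,\partial_k\Big[\frac{(k+2)\,\lambda^2}{k^2(k+1)^2}+\frac{(4k^3+16k^2+30k+48)\,\lambda^3}{9k^3(k+1)^2(k+2)}\Big],\\
\iota_1&=-\frac{\lambda^2}{k^2(k+1)^2}+\frac{16(k+4)\,\lambda^3}{9k^2(k+1)^2(k+2)},\\
\iota_2&=-\frac{2\lambda^3}{3k^2(k+1)(k+2)}.
\end{aligned}$$

To integrate, decompose into partial fractions and use

$$\frac{\sqrt{k^2-4}}{k+a}=\frac{k-a}{\sqrt{k^2-4}}+\frac{a^2-4}{(k+a)\sqrt{k^2-4}}.\tag{C1}$$

The first pieces cancel in the sum. The second integrates to $\chi(a)=-\sqrt{4-a^2}\,\arccos(a/2)$, and higher poles follow by differentiating in $a$. The result is

$$\begin{aligned}
J_0&=\big(\pi-\tfrac23-\tfrac{10}9\varpi\big)\lambda^2+\big(\tfrac{37}9-\tfrac52\pi+\tfrac{20}9\varpi\big)\lambda^3,\\
J_1&=\big(2-2\pi+\tfrac73\varpi\big)\lambda^2+\big(8\pi-\tfrac{80}9-\tfrac{80}9\varpi\big)\lambda^3,\\
J_2&=\big(\tfrac13-\tfrac12\pi+\tfrac23\varpi\big)\lambda^3 .
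\end{aligned}$$

With $U=\lambda/2+\lambda^2/12+\dots$, Eq. (17) gives Eq. (20).

For $S\ll1$, only the term $j=2$ of Eq. (12) is needed. To second order in $\lambda$,

$$W\simeq-\frac b2\Big[1+\alpha\Big(\frac34\ln b-\frac12\Big)\Big]+\frac\lambda{2\beta}\Big[1+\alpha\Big(\frac38\ln b+e_1\Big)\Big]+\frac{\lambda^2}{12b^2}\,(1+\alpha e_2),$$

with $e_1=\frac94\pi-\frac{13}6-\frac{47}{18}\varpi$ and $e_2=\frac{369}4-\frac{657}8\pi+91\varpi$. Inversion with Eq. (B1) gives Eq. (25), in which the exact coefficient of $\alpha$ is

$$e_2-2e_1+\frac14+\frac{3\pi}{16}+\frac38\ln2 .$$

## Appendix D: Expansion at large negative $\lambda$

### 1. A second form of the generating function

Here we do not rescale by $\beta$. For $\lambda<0$, the instanton is $\tilde u=\frac12+v(|r|+X)$, with

$$v(X)=-\frac b2-\frac{3b}{2\sinh^2(\beta X/2)}=-\frac6{X^2}-\frac{b^2X^2}{40}+\frac{b^3X^4}{1008}+\dots\tag{D1}$$

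This expansion has no term linear in $b$. The first integral $\lambda^2/4=b^3/6+b^2v/2-2v^3/3$ gives the value at the plane:

$$v=-\frac32y^2-\frac{b^2}{6y^2}+\frac{b^3}{27y^4}+O(y^{-6}).\tag{D2}$$

Let $\tilde u_0=\frac12+v$, $V=q^2-2v$ and $N=f(0)^{-2}\int_0^\infty dr\,\tilde u^2f^2$. We repeat the shift argument of Appendix A, using $\partial_Xp=p^2-V$ and $\partial_X\lambda=2v^2-b^2/2$. For the endpoint term we use Eq. (A5) with $b$ replaced by $-2v$. This gives

$$W=\tilde u_0+\alpha\,\frac{\omega-\tilde u_0^2\,[1+2v-2v\ln(-2v)]+Y}{4v^2-b^2},\tag{D3}$$

$$Y=4\int_0^\infty q^2dq\,\Big[\Big(\frac V{p^2}-1\Big)N-\tilde u_0^2\Big(\frac1p-\frac1{\sqrt V}\Big)\Big].$$

### 2. Regularity in $b$

Splitting $\tilde u^2=v^2+v+\frac14$ writes $Y$ as a sum of $X^{-6}$, $X^{-4}$ and $X^{-2}$, each multiplied by a function of $bX^2$. We claim that these functions are three times continuously differentiable at zero, with vanishing first derivative.

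Set $X=1$. For $q>0$ the integrand is smooth in $b\ge0$. At large $q$, the expansion $p=\sqrt V+V'/(4V)+\dots$ shows that the integrand and its $b$-derivatives are $O(q^{-2})$. Only the region of small $K=\beta k=2\sqrt{q^2+b}$ needs care.

In that region, write $f$ as a combination of the two Frobenius solutions, which start as $(r+X)^{-3}$ and $(r+X)^4$. Their coefficients are polynomials in $q^2$ and $b$. The relative weight of the second is proportional to $\beta^7kD$, so $p$ is analytic in $(q^2,b)$ up to terms of order $K^7$.

Integrating $v^jf^2$ term by term adds a constant of integration. Up to a logarithm, it is homogeneous of degree $5+2j$ in $(K,\beta)$. Every nonanalytic term thus has degree at least five.

Each $b$-derivative lowers the degree by two. Three derivatives leave at worst $K^{-1}$, which is integrable against $q^2dq$. We may therefore differentiate three times under the integral. The first derivative vanishes at $b=0$ by Eq. (D1), which proves the claim.

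The same estimates hold for $|\arg y|\le\pi/3$, where $P$ and $Q$ have no zeros. The expansion can thus be inverted term by term.

### 3. The expansion

Re-express $X$ in terms of $y$, which introduces no term linear in $b$. The coefficient of $\alpha$ in Eq. (D3) becomes

$$\frac{\omega+4\tilde u_0^2\,v\ln y}{4v^2-b^2}+\sum_{n=2,0,-2,-4}y^n\varphi_n(b/y^2),$$

where each $\varphi_n$ is three times differentiable and $\varphi_n'(0)=0$. The leading coefficient of $\ln y$ is

$$\frac{4v^3}{4v^2-b^2}=-\frac32y^2-\frac{b^2}{3y^2}+\frac{b^3}{27y^4}+O(y^{-6}).$$

Its three terms are $1$, $2$ and $1$ times those of Eq. (D2). This gives the three exponents in Eq. (26).

Finally, $b^2=1-4\mu$ is linear in $\mu$. Through order $y^{-4}$, the only terms not linear in $\mu$ are therefore $\omega/(9y^4)$ and $b^3(\ln y+C_3)/(27y^4)$. This establishes Eqs. (26) and (27).

## Appendix E: Calculation of the mean extension

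### 1. Reduction to a constant term

By Eq. (9), $\langle\ell\rangle_S\,\rho(S)/S=\int dS_0\,\rho_{\rm loc}(S_0,S)/S_0$. Integrating this against $e^{\mu S}-1-\mu S$ gives

$$\int_{-\infty}^0d\lambda\,\big[W(\lambda,\mu)-W(\lambda,0)-\mu\,\partial_\mu W(\lambda,0)\big],$$

which converges by Eq. (26). Up to a linear function of $\mu$, it is minus the constant term of $\int_0^\lambda W\,d\lambda'$ as $\lambda\to-\infty$.

The mean-field part of that constant is $-\frac65\beta^5$. The one-loop part is $\alpha/4$ times the constant term of Eq. (A6). The integrals $B_n=\int_{\mathbb R}\mathcal U^n\,dr$ are odd polynomials in $z$ plus the constants $6$, $6$ and $36/5$, for $n=1,2,3$. This gives Eq. (32), where $j_n$ is the constant term of $J_n$.

### 2. The constant term at fixed $k$

Set $b=1$ and $z=\coth(X/2)$, and let $X\to0$. Define $M_0=\int_{\mathbb R}(R-1)\,dr$, and $M_n=\int_{\mathbb R}\mathcal U^nR\,dr$ for $n=1,2$.

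Replace $-2\,\mathcal U$ by $\frac14l(l+1)\sinh^{-2}[(|r|+X)/2]$, so that our case is $l=3$. The decaying solution is a Legendre function. When normalized to $e^{-kr/2}$ at infinity, it satisfies $f(0)\propto X^{-l}\,\Gamma(k+1)/\Gamma(k+l+1)$ at small $X$.

The determinant of $-\partial_r^2+V$, relative to the free operator, is $-2f(0)f'(0)/k$. Hence

$$\ln\det=2\ln\frac{\Gamma(k+1)}{\Gamma(k+l+1)}-\ln k-(2l+1)\ln X+\mathrm{const}(l)+o(1).\tag{E1}$$

First-order variation gives $M_0=2\,\partial_k\ln\det$ and $M_1=-\frac67k\,\partial_l\ln\det$. Equation (A4) with $g=R$ gives

$$15M_2=(k^2+11)M_1-6k^2+z\big[3k^2(R_0+R_0^{-1})-22UR_0\big],\qquad R_0=\frac{kP}Q.$$

The order-$X^0$ part of the last term is an odd polynomial in $k$. Up to such polynomials, possibly multiplied by $\ln X$, the order-$X^0$ parts of the integrands of $J_0,J_1,J_2$ are $\sqrt{k^2-4}$ times

$$\begin{aligned}
&4\psi(k+1)-4\psi(k+4)-\frac2k-\frac{24}{k^2},\\
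&\frac{12}7\,k\,\psi(k+4)-6-\frac{24}{k^2},\\
&\frac4{35}\,k(k^2+11)\,\psi(k+4)-\frac{2k^2}5-6-\frac{144}{5k^2}.
\end{aligned}\tag{E2}$$

### 3. The integral over $k$

Insert a factor $k^{-s}$ in the integral. For large $\mathrm{Re}\,s$, the expansion in $X$ may be taken under the integral sign. By scaling, the region $k\sim1/X$ adds only powers $X^{s-2n-1+2i}$, with integer $i\ge0$. These are odd at $s=0$ and cannot produce a constant. So $j_n$ is the analytic continuation to $s=0$ of the integral of Eq. (E2).

The basic integral is

$$\int_2^\infty dk\,\sqrt{k^2-4}\;k^{-s}=2^{1-s}\,\frac{\Gamma(\frac s2-1)\,\Gamma(\frac32)}{\Gamma(\frac{s+1}2)}.\tag{E3}$$

It vanishes at $s=-1,-3,\dots$, so the odd polynomials drop out. Treating the rational parts with Eq. (C1), we find

$$\begin{aligned}
j_0&=24+2\pi+4\varpi-4\chi(3),\\
j_1&=24+\tfrac{12}7\big[\Theta_1+\varpi-3\chi(3)\big],\\
j_2&=\tfrac{144}5+\tfrac4{35}\big[\Theta_3+11\Theta_1+12\varpi-60\chi(3)\big].
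\end{aligned}\tag{E4}$$

Here $\chi(3)=\sqrt5\,\mathrm{arccosh}(3/2)$, and $\Theta_n$ is the continued integral of $\sqrt{k^2-4}\;k^n[\psi(k)+1/(2k)]$.

In Stirling's series for $\psi$, the remainder is bounded by the first omitted term. Integrating that series with Eq. (E3) gives

$$\Theta_1=\pi\big(-\tfrac43+\tfrac1{12}+\tfrac1{960}-\tfrac1{32256}+\dots\big)\approx-3.9238,$$

$$\Theta_3=\pi\big(-\tfrac{32}{15}-\tfrac1{120}-\tfrac1{2016}+\tfrac1{30720}-\dots\big)\approx-6.7297.$$

These yield the values quoted in Section V.

## References

Equation numbers cited from these papers refer to their arXiv versions.

[1] P. Le Doussal and K. J. Wiese, *Avalanche dynamics of elastic interfaces*, Phys. Rev. E **88**, 022106 (2013).

[2] P. Le Doussal and K. J. Wiese, *Size distributions of shocks and static avalanches from the functional renormalization group*, Phys. Rev. E **79**, 051106 (2009).

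[3] M. Delorme, P. Le Doussal and K. J. Wiese, *Distribution of joint local and total size and of extension for avalanches in the Brownian force model*, arXiv:1601.04940.

[4] T. Thiery, P. Le Doussal and K. J. Wiese, *Spatial shape of avalanches in the Brownian force model*, J. Stat. Mech. P08019 (2015), arXiv:1504.05342.

[5] Z. Zhu and K. J. Wiese, *The spatial shape of avalanches*, arXiv:1708.01078.

[6] P. Le Doussal, *More on the Brownian force model: avalanche shapes, tip driven, higher d*, arXiv:2203.10544.

[7] M. Bousquet-Mélou and S. Janson, *The density of the ISE and local limit laws for embedded trees*, arXiv:math/0509322.

[8] J.-F. Le Gall and A. Riera, *Some explicit distributions for Brownian motion indexed by the Brownian tree*, arXiv:1812.09097.

[9] A. Dobrinevski, P. Le Doussal and K. J. Wiese, *Avalanche shape and exponents beyond mean-field theory*, EPL **108**, 66002 (2014).

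[10] P. Le Doussal and T. Thiery, *Correlations between avalanches in the depinning dynamics of elastic interfaces*, arXiv:1904.12136.

[11] A. Rosso, P. Le Doussal and K. J. Wiese, *Avalanche-size distribution at the depinning transition: A numerical test of the theory*, Phys. Rev. B **80**, 144204 (2009), arXiv:0904.1123.

[12] T. Thiery and P. Le Doussal, *Universality in the mean spatial shape of avalanches*, arXiv:1601.00174.

[13] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[14] J.-F. Le Gall and M. Weill, *Conditioned Brownian trees*, Ann. Inst. H. Poincaré Probab. Statist. **42**, 455 (2006).

[15] I. M. Gelfand and L. A. Dikii, Russian Math. Surveys **30**(5), 77 (1975).
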